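\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem*{MAIN}{Main Theorem}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{RMK}[THM]{Remark}
\newtheorem{EXP}[THM]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\FMB}{\mathcal F_{\rm MB}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\CJS}{\mathrm{CJS}}
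\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[The CJS construction for Palais-Smale functions]{The Cohen-Jones-Segal construction for Palais-Smale functions, and the classification of its framings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed manifold, the Cohen-Jones-Segal construction applied to a Morse-Bott flow category is known to produce exactly the Thom spectra of the manifold. We extend this to all Morse-Bott functions satisfying the Palais-Smale condition on a complete Hilbert manifold $M$, with no assumption on boundedness or on Morse indices, and we sharpen it to a classification. The space of stable normal framings is equivalent to $\Map(K,BO)$, where $K$ is the union of the finite-dimensional unstable manifolds. The framing labelled by $E$ yields the Thom spectrum of $E$, completed along sublevel sets. If the function is bounded below, then $K\simeq M$ and no completion occurs. Otherwise there can be framings which come from no bundle on $M$. This settles three extensions proposed by Bonciocat, and applies in particular to free loop spaces.
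\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The construction of Cohen, Jones and Segal \cite{CJS} turns a flow category with a stable normal framing into a stable homotopy type. The framing is an additional choice, so two questions arise for any given flow category:
\begin{itemize}
\item[\sc i.] What are all of its framings?
\item[\sc ii.] Which stable homotopy type does each of them produce?
\end{itemize}

For Morse theory on a closed manifold $M$, much is known. Abouzaid and Blumberg \cite[App.\,D]{AB} recover $\Sigma^\infty_+M$ from a Morse function, and C\^ot\'e and Kartal \cite{CK} recover all Thom spectra $M^E$ from a Morse-Bott function. Bonciocat \cite{Bon} works with the original Cohen-Jones-Segal (CJS) construction. He proves that a generic pseudo-gradient Morse-Bott flow has a flow category, that every $M^E$ arises from one of its framings, and that no other spectrum does. More recently, Calle and Liu \cite{CL} and Fourel \cite{Fou} have determined the classifying space and the $\infty$-category of a Morse flow category, and Hedenlund and Oldervoll \cite{HO} have given a general theory of tangential structures on flow categories.

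These comparisons with $M$ all start from a closed manifold, whereas most variational problems do not. In \cite[Rmk.\,1.1]{Bon}, three extensions are proposed and left open. The first is to allow arbitrary twists $E$ on a non-compact manifold. The second is to treat Palais-Smale functions on Hilbert manifolds, such as free loop spaces. The third concerns functions unbounded below, for which the CJS construction is expected to give a completion along sublevel sets.

We prove all three at once, and answer both questions above in that generality. Write $M^{\le a}=\{f\le a\}$. For a pair $(Y,Y')$ and a map $E:Y\to BO$, write $(Y,Y')^E$ for the cofiber of $Y'^E\to Y^E$. Thom spectra are normalized to virtual rank zero.

\begin{MAIN}
Let $f$ be a smooth Morse-Bott function satisfying the Palais-Smale condition on a complete separable Hilbert manifold $M$, of finite or infinite dimension.
\begin{enumerate}
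\item[\sc i.] Every pseudo-gradient of $f$ becomes regular after an arbitrarily small perturbation away from the critical set. For a regular pseudo-gradient, the critical manifolds of finite index are the objects of a flow category $\FMB$. {\sc(Thm.\,\ref{thm:sm} \& Prop.\,\ref{prop:gen})}
\item[\sc ii.] Let $K$ be the union of their unstable manifolds. The space of stable normal framings is classified by a weak equivalence
\[ \Fr(\FMB)\simeq \Map(K,BO). \]
If $f$ is bounded below, then $K\to M$ is a weak equivalence, and so $\Fr(\FMB)\simeq\Map(M,BO)$. {\sc(Thm.\,\ref{thm:fr} \& Prop.\,\ref{prop:core})}
\item[\sc iii.] For a framing corresponding to $E:K\to BO$, one has
\[ \CJS(\FMB)\simeq \holim_{a\to-\infty}\,(K,K\cap M^{\le a})^E. \]
If $E$ extends over $M$, this is $\holim_a (M,M^{\le a})^E$. In particular, if $f$ is bounded below, then $\CJS(\FMB)\simeq M^E$. {\sc(Thm.\,\ref{thm:main})}
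\end{enumerate}
\end{MAIN}

For closed $M$ this recovers the main theorem of \cite{Bon}, and part {\sc ii} adds to it. Two framings with the same twist are stably homotopic, and the higher homotopy groups of the space of framings are the groups $KO^{-m}(M)$. For $f$ unbounded below, one can neither replace $K$ by $M$ in part {\sc ii} nor omit the completion in part {\sc iii}; see {\sc Exs.\,\ref{ex:exotic} \& \ref{ex:compl}}.

Several special cases and ingredients are due to others. For Morse-Smale flows with finite indices on Hilbert manifolds, the corner structures in part {\sc i} were constructed by Qin \cite{Qin}. Generic transversality for Morse-Bott functions on closed manifolds is in \cite{Zho} and \cite{Bon}, and discarding critical points of infinite index is classical \cite{Pal,AM}. For a \emph{Morse} function on a \emph{closed} manifold, an analogue of part {\sc ii} for homotopy-coherent tangential framings is implicit in the combination of \cite{HO} and \cite{Fou}; we claim no priority for that case, and use neither paper. Comparing with $M$ through flow lines with a free endpoint is an idea of \cite{AB,CK,Bon}. We take the associated bundle of a framing, and the local formulas near a critical level, from \cite{Bon}. The order of the limits in part {\sc iii} follows the pro-spectra of \cite{CJS}; see \cite{CF} for the homological version. Morse-theoretic models of loop spaces also enter the spectral Viterbo isomorphism \cite{Coh,Bla}.

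The arguments of \cite{Bon} induct upward from the lowest critical level, which need not exist here. We instead cut the moduli spaces at regular levels and induct on the number of levels crossed. Each step then becomes an obstruction problem on a disk bundle, and solving it in families gives the classification.

\begin{RMK}
As in \cite{Bon}, pseudo-gradients are by definition linear near the critical set, and we do not treat other gradient flows. The theorem also says nothing about semi-infinite Floer theory: if all indices are infinite, then $\FMB$ is empty. The Palais-Smale condition cannot be dropped, as $e^x$ on $\R$ shows.
\end{RMK}

\subsection{Organization and Conventions}
In {\sc\S\ref{sec:def}} we prove two extension lemmas and define flow categories and framings. In {\sc\S\ref{sec:smooth}} we construct the moduli spaces and compare $K$ with $M$. The framings are classified in {\sc\S\ref{sec:fr}}, and the CJS construction is computed in {\sc\S\ref{sec:cjs}}, which ends with examples.

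Critical values are indexed in decreasing order. Dimensions and ranks are locally constant functions. Pullbacks of bundles are usually left implicit, and $Z^+$ is the one-point compactification of a locally compact space $Z$.

\section{Extension lemmas and definitions}\label{sec:def}

In this section all manifolds are finite-dimensional. Manifolds with corners have labelled faces $\partial^u$, as in \cite[Def.\,2.3]{Bon}: locally they are $\R^a\times\R_{\ge0}^J$, and $\partial^u$ is the zero set of the coordinate $u\in J$. An embedding is \emph{neat} if it pulls back a defining function of each $\partial^u$ to a defining function of $\partial^u$.

\begin{LEM}[Extension from faces]\label{lem:ext}
Smooth sections of an affine bundle over $Z$, given on some of the faces and equal on their intersections, extend smoothly to $Z$. One may also prescribe, compatibly with these data, either the $1$-jet along a closed neat submanifold, or the values on a region $\{h\ge0\}$, where $0$ is a regular value of $h$ on all strata.
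\end{LEM}

\begin{proof}
By a partition of unity, it suffices to treat functions on $\R^a\times\R_{\ge0}^J$, with the submanifold or region of the form $C\times\R_{\ge0}^J$. After subtracting a function, the prescribed jet or values are zero. Let $g$ be the data on the faces indexed by $J_0\subset J$, and let $\pi_{J'}$ set the coordinates in $J'$ to zero. Then $\sum_{\varnothing\ne J'\subset J_0}(-1)^{|J'|+1}g\circ\pi_{J'}$ is the required extension.
\end{proof}

We use three standard facts on absolute neighborhood retracts (ANRs) \cite{Hu}. Attaching a compact ANR to another along a compact ANR subspace gives a compact ANR. A closed inclusion of ANRs is a cofibration. Finally, a map from a closed subset of a metrizable space to a contractible ANR extends to the whole space.

The next notion will replace compatible tubular neighborhoods.

\begin{DEF}\label{def:collapse}
Let $W\subset Z$ be a neat, locally closed submanifold of positive codimension, with normal bundle $N_W$. Let $(\bar J,J_0)$ be a pair of compact ANRs, and let $\zeta$ be the restriction to $J=\bar J\setminus J_0$ of a vector bundle on $\bar J$. Let $\psi:N_W\to\zeta$ be a fiberwise isomorphism covering a proper map $W\to J$. A \textbf{$\psi$-collapse} is a based map $Q:Z^+\to\zeta^+$ such that the preimage of the zero section is $W$, and
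\begin{equation}\label{eq:D}
z_k\to w\in W,\quad t_k\to0^+,\quad z_k^\perp/t_k\to n\in N_W|_w \quad\Longrightarrow\quad Q(z_k)/t_k\to\psi(n).
\end{equation}
Here $z^\perp$ is the normal coordinate in any chart adapted to $W$.
\end{DEF}

A collapse necessarily sends $\overline W\setminus W$ to the basepoint. The Pontrjagin-Thom map of a tubular neighborhood is an $\id$-collapse. Condition \eqref{eq:D} is preserved by smashing with the identity of a sphere. It is also preserved by precomposition with a map which is smooth near the preimage of $W$ and transverse to $W$; then $\psi$ gets composed with the induced map of normal bundles.

\begin{LEM}[Existence and uniqueness of collapses]\label{lem:collapse}
Suppose that $\psi$-collapses are given on some of the faces of $Z$, agree on intersections, and send $\overline W\setminus W$ to the basepoint. Then they extend to a $\psi$-collapse on $Z$. Any two $\psi$-collapses on $Z$ are homotopic, and a homotopy given by such data on the faces of $Z\times[0,1]$ can be extended.
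\end{LEM}

\begin{proof}
Delete $\overline W\setminus W$ from $Z$. Choose a metric on $\zeta$ over $\bar J$, and pull it back to $N_W$. Let $\hat Z$ be the oriented blow-up along $W$, in which $W$ is replaced by the sphere bundle $S(N_W)$. Let $\hat C\subset\hat Z$ be the union of the given faces. Choose a continuous $\rho:\hat Z\to[0,\infty)$ which vanishes exactly on $S(N_W)$, and near it is the norm in a tubular neighborhood. Put $\hat\zeta=S(\zeta)\times[0,\infty)$.

A $\psi$-collapse is then the same as a based map $\hat Z^+\to\hat\zeta^+$, written $(\sigma,h)$ where it is finite, with the following properties. It equals $(\psi,0)$ on $S(N_W)$, it has $h>0$ elsewhere, and $h/\rho\to1$ at $S(N_W)$.

The space $\hat\zeta^+$ is the quotient of a pair of compact ANRs, and it is contractible by translation in $[0,\infty)$. Hence the map prescribed on $(\hat C\cup S(N_W))^+$ extends to $\hat Z^+$. Let $(\sigma,h)$ be this extension, on the open set $O$ where it is finite. By the Tietze theorem, there is a continuous $g:O\to(0,\infty)$ equal to $1$ on $S(N_W)$ and to $h/\rho$ on the rest of $\hat C\cap O$. Replace $h$ by the point $h'$ of $[h-1,h+1]$ nearest to $g\rho$. Then $h'=h$ on $\hat C\cap O$, $h'=g\rho$ near $S(N_W)$, and $h'>0$ off $S(N_W)$. Since $|h'-h|\le1$, the map $O\to\hat\zeta$ remains proper. This gives the extension. For the last assertion, apply the first to $W\times[0,1]\subset Z\times[0,1]$.
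\end{proof}

The following definitions are those of \cite[\S2]{Bon}, with infinitely many objects allowed. A finite flow category is included by adding empty objects at both ends.

\begin{DEF}\label{def:flow}
A \textbf{flow category} consists of closed manifolds $\cC_i$ for $i\in\Z$, locally constant functions $\mu(i):\cC_i\to\Z$, and compact manifolds $\cM_{i,j}$ for $i<j$. The latter have faces $\partial^u$ for $i<u<j$, smooth maps $s:\cM_{i,j}\to\cC_i$ and $t:\cM_{i,j}\to\cC_j$, and dimension $\dim\cC_i+\mu(i)-\mu(j)-1$. We require associative identifications $\partial^u\cM_{i,j}=\cM_{i,u}\times_u\cM_{u,j}$ over $\cC_i\times\cC_j$. Here $\times_u$ is the fiber product over $\cC_u$, and all iterated fiber products must be transverse on all strata.
\end{DEF}

A choice of \textbf{sizes} consists of finite-dimensional vector spaces $A_u,V_u$ and integers $n_u$, for $u\in\Z$, such that
\begin{equation}\label{eq:sizes}
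n_u+\dim A_u+1=\dim V_u+n_{u+1}.
\end{equation}
We put
\[ \E_{i,j}=A_i\times\R_{\ge0}^{\{i+1\}}\times A_{i+1}\times\dots\times\R_{\ge0}^{\{j-1\}}\times A_{j-1},\qquad V_{i,j}=V_i\oplus\dots\oplus V_{j-1}. \]

\begin{DEF}\label{def:emb}
A \textbf{coherent embedding} consists of neat embeddings $(s,\iota_{i,j}):\cM_{i,j}\to\cC_i\times\E_{i,j}$ with $\iota_{i,j}(m,m')=(\iota_{i,u}(m),0,\iota_{u,j}(m'))$ on $\partial^u$. We include in the data smooth bundle maps $\tau_{i,j}:T\cC_i\oplus T\E_{i,j}\to T\cC_j$ over $\cM_{i,j}$ which extend $dt$ and satisfy
\[ \tau_{i,j}(a,0,b)=\tau_{u,j}(\tau_{i,u}a,b)\quad\text{on }\partial^u,\qquad a\in T\cC_i\oplus T\E_{i,u},\ b\in T\E_{u,j}. \]
If $N_{i,j}$ denotes the normal bundle, taken as a quotient, we obtain associative isomorphisms
\begin{equation}\label{eq:split}
N_{i,j}|_{\partial^u}\cong N_{i,u}\oplus N_{u,j},\qquad [a,0,b]\mapsto\big([a],[\tau_{i,u}a,b]\big).
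\end{equation}
\end{DEF}

The map \eqref{eq:split} is injective by the description of the tangent space of a fiber product, and the ranks agree. The $\tau_{i,j}$ always exist: by induction on $j-i$, each is a section of an affine bundle with prescribed values on the faces. They record the choice of normal complements in \cite[Rmk.\,2.15]{Bon}, which matters because $s$ need not be a submersion.

\begin{DEF}\label{def:fr}
A \textbf{stable normal framing}, or just \emph{framing}, of a coherently embedded flow category consists of vector bundles $\xi_i\to\cC_i$ of rank $n_i+\mu(i)$ and isomorphisms
\[ \phi_{i,j}:\xi_i\oplus N_{i,j}\to V_{i,j}\oplus\xi_j \]
over $\cM_{i,j}$, such that $\phi_{i,j}=(\id\oplus\phi_{u,j})\circ(\phi_{i,u}\oplus\id)$ on $\partial^u$.
\end{DEF}

Equation \eqref{eq:sizes} says that the two sides have equal rank. It is automatic when $\cM_{u,u+1}\ne\varnothing$, and otherwise it normalizes degrees.

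\begin{RMK}\label{rmk:stab}
A framing can be \emph{stabilized} by adding a vector space $R_u$ to each of $A_{u-1}$, $\xi_u$ and $V_u$, and extending the $\phi_{i,j}$ by the identity. This can be done for all $u$ at once, which makes every $\dim A_u$ and $n_u$ as large as we like. One can also add a trivial line to all the $\xi_i$ and change nothing else.

Every continuous framing is homotopic to a smooth one. Indeed, smooth the $\xi_i$ and induct on $j-i$. Extend over $\cM_{i,j}$ the homotopy already chosen on the faces, and smooth its endpoint relative to the faces by {\sc Lem.\,\ref{lem:ext}}.
\end{RMK}

\section{Morse-Bott moduli spaces on Hilbert manifolds}\label{sec:smooth}

From now on, $M$ is a separable Hilbert manifold with a complete Riemannian metric. The smooth function $f$ is \textbf{Morse-Bott}: its critical set is a submanifold, and the Hessian is invertible on the normal bundle. It satisfies the \textbf{Palais-Smale condition}: any sequence on which $f$ is bounded and $\|df\|\to0$ has a convergent subsequence.

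It follows that the critical values are discrete, and that each critical level contains a closed finite-dimensional manifold of critical points. Choose a strictly decreasing sequence $(r_i)_{i\in\Z}$, unbounded in both directions, which contains all critical values. Let $\cC_i$ be the union of the critical components of finite index $\mu(i)$ in the level $r_i$, and $\cC_i^\infty$ the union of the others. Either may be empty.

By the Morse-Bott lemma \cite{Mey,Was}, the normal bundle of $\cC_i\cup\cC_i^\infty$ splits as a sum $T_i^-\oplus T_i^+$ of Hilbert bundles, and in a suitable tubular neighborhood $f-r_i$ is the difference of the squared norms. After rescaling the norms, we get a neighborhood $\Omega_i=\{\|x_\pm\|<3\}$ on which
\[ f=r_i+\epsilon_i\big(\|x_+\|^2-\|x_-\|^2\big). \]
We take $\epsilon_i$ so small that the intervals $[r_i-9\epsilon_i,r_i+9\epsilon_i]$ are disjoint and closed subtubes of $\Omega_i$ are closed in $M$.

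A \textbf{pseudo-gradient} is a bounded smooth vector field $X$ such that:
\begin{itemize}
\item[\sc i.] $X=(x_-,-x_+)$ on each $\Omega_i$, for some choice of such neighborhoods;
\item[\sc ii.] $\sup df(X)<0$ on $f^{-1}[a,b]\setminus\Omega$, for all $a<b$ and every neighborhood $\Omega$ of the critical set.
\end{itemize}
One is obtained by patching the linear fields with $-\nabla f/\sqrt{1+\|\nabla f\|^2}$ and then shrinking the $\Omega_i$; property {\sc ii} follows from the Palais-Smale condition.

The flow of $X$ is complete. A forward flow line on which $f$ is bounded converges to a critical point. Indeed, by {\sc ii} it has $f\to r_j$ for some $j$ and enters $\{\|x_\pm\|<1\}\subset\Omega_j$. There $x_-=0$, since otherwise it would reach $\{f<r_j\}$. The same holds backward.

Let $W_i^-$ and $W_i^+$ be the unstable and stable manifolds of $\cC_i$, with projections $s$ and $t$ to $\cC_i$. The first has finite dimension, and the second has finite codimension. Put
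\[ L_i^\pm=f^{-1}(r_i\pm\epsilon_i),\qquad S_i^\pm=W_i^\pm\cap L_i^\pm,\qquad \ell_i=r_i-\epsilon_i. \]
Thus $S_i^\pm$ is the unit sphere bundle of $T_i^\pm|_{\cC_i}$. We write $D_i^-$ for the closed unit disk bundle of $T_i^-|_{\cC_i}$. The flow identifies $L_i^-$ with $L_{i+1}^+$.

\begin{DEF}\label{def:reg}
Given a chain $i_0<\dots<i_m$, choose regular levels $L^{(k)}$ between $r_{i_{k+1}}$ and $r_{i_k}$. The flow lines from $\cC_{i_0}$ to $\cC_{i_m}$ broken exactly at $\cC_{i_1},\dots,\cC_{i_{m-1}}$ are the solutions $a_k\in W^-_{i_k}\cap L^{(k)}$, $b_k\in W^+_{i_{k+1}}\cap L^{(k)}$ of
\begin{equation}\label{eq:chain}
a_k=b_k\quad(0\le k<m),\qquad t(b_{k-1})=s(a_k)\quad(0<k<m).
\end{equation}
We call $X$ \textbf{regular on $[p,q]$} if two conditions hold. First, for every chain in $[p,q]$, the linearization of \eqref{eq:chain} is onto at all solutions. Second, no flow line runs from $\cC_i$ to $\cC_j^\infty$ with $p\le i<j\le q$. We call $X$ \textbf{regular} if it is regular on every interval.
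\end{DEF}

The choice of levels does not matter. For closed $M$, this is the genericity condition of \cite[Thm.\,3.7]{Bon}.

We first describe how flow lines cross one critical level. Let $O_j=\{r_{j+1}<f<r_{j-1}\}$. Let $\cU_j$ be the set of pairs $(y,x)\in L_j^+\times O_j$ which either lie on one flow line, or satisfy $y\in S_j^+$, $x\in W_j^-$ and $t(y)=s(x)$. Let $\cT_j\subset\cU_j$ be the subset where $x\in L_j^-$.

\begin{LEM}[Crossing a critical level]\label{lem:cross}
The sets $\cU_j$ and $\cT_j$ are Hilbert manifolds with boundary, on which $x$ and $y$ are smooth, and
\[ \partial\cU_j=S_j^+\times_j(W_j^-\cap O_j),\qquad\partial\cT_j=S_j^+\times_jS_j^-. \]
The map $y$ is a submersion to $L_j^+$ on their interiors and a submersion to $S_j^+$ on their boundaries, and $dy$ has finite-dimensional kernel. If $f(x)$ is confined to a compact subinterval of $(r_{j+1},r_{j-1})$, then $y$ is proper over the complement of the stable manifold of $\cC_j^\infty$.
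\end{LEM}

\begin{proof}
The map $x$ identifies the pairs of the first kind with an open subset of $O_j$. Near the boundary we use the formulas of \cite[Prop.\,3.6]{Bon}. For $x_-\in T_j^-$ and $u_+\in S_j^+$ over one point of $\cC_j$, with $\|x_-\|<2$, and for $0\le\rho<\frac12$, put
\begin{equation}\label{eq:chart}
x=(x_-,\rho u_+),\qquad y=(\rho x_-/\lambda,\lambda u_+),\qquad \lambda^2=\tfrac12\Big(1+\sqrt{1+4\rho^2\|x_-\|^2}\Big).
\end{equation}
These expressions are smooth in Hilbert space. In this chart, moving $x$ by the flow for time $\theta$ sends $(x_-,u_+,\rho)$ to $(e^\theta x_-,u_+,e^{-\theta}\rho)$. So the translates of the chart by the flow are compatible, and they cover the boundary. The flow is transverse to $\cT_j$, which is therefore a neat hypersurface. The assertions on $dy$ can be read off from \eqref{eq:chart}.

For properness, let $y_k\to y$. If $y\notin S_j^+$, the flow line through $y$ crosses all of $O_j$, and the claim is clear. If $y\in S_j^+$, we may pass to a subsequence and flow for bounded times, so that either $f(x_k)$ stays above a fixed value greater than $r_j$, or $\|x_-\|\le\frac32$ and $\rho\le\frac14$ in \eqref{eq:chart}. The first case is again clear. In the second, $u_+$ converges, and $(x_-,\rho)$ lies in a compact set because the index is finite.
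\end{proof}

Let $\cM_{i,j}$ be the set of possibly broken flow lines from $\cC_i$ to $\cC_j$. Let $\cV_{i,j}$ consist of those from $\cC_i$ to $L_j^+$. Let $\cW_i$ consist of those from $\cC_i$ with a free endpoint, including constant ones, and let $\ev:\cW_i\to M$ be the endpoint. In each case, $\partial^u$ is the subset of flow lines meeting $\cC_u$. For $q\ge i$, put
\[ \cW_{i,q}=\{f\circ\ev\ge\ell_q\}\subset\cW_i, \]
and call the subset $\{f\circ\ev=\ell_q\}$ its \emph{exit face}. In particular $\cW_{i,i}=D_i^-$.

\begin{THM}[Smooth structures]\label{thm:sm}
If $X$ is regular, then the $\cC_i$ and $\cM_{i,j}$ form a flow category $\FMB$. Moreover, $\cW_i$ is a manifold with corners of dimension $\dim\cC_i+\mu(i)$, the maps $s$ and $\ev$ are smooth on it, and $\partial^u\cW_i=\cM_{i,u}\times_u\cW_u$ transversely and associatively. Each $\cW_{i,q}$ is a compact manifold with corners.
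\end{THM}

\begin{proof}
Starting from $\cV_{i,i+1}=S_i^-$ and $\ev^{-1}(O_i)=W_i^-\cap O_i$, we have, for $j>i$,
\[ \cM_{i,j}=\cV_{i,j}\times_{L_j^+}S_j^+,\qquad \cV_{i,j+1}=\cV_{i,j}\times_{L_j^+}\cT_j,\qquad \ev^{-1}(O_j)=\cV_{i,j}\times_{L_j^+}\cU_j. \]
Assume inductively that $\cV_{i,j}$ is a compact finite-dimensional manifold with corners. Its strata are indexed by chains $i=i_0<\dots<i_{m-1}<j$. Regularity for such a chain, extended by $i_m=j$, says that the stratum is transverse to $S_j^+$ in $L_j^+$. By {\sc Lem.\,\ref{lem:cross}}, all three fiber products are therefore transverse on all strata. The implicit function theorem makes them finite-dimensional manifolds with corners.

By regularity, the image of $\cV_{i,j}$ misses the stable manifold of $\cC_j^\infty$. So no flow lines have been omitted, and the properness in {\sc Lem.\,\ref{lem:cross}} gives all the compactness assertions. The structures on $\ev^{-1}(O_j)$ and $\ev^{-1}(O_{j+1})$ agree on the overlap, which both identify with $\cV_{i,j+1}\times(r_{j+1},r_j)$.

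Unwinding the recursion gives
\[ \cM_{i,j}=S_i^-\times_{L_{i+1}^+}\cT_{i+1}\times_{L_{i+2}^+}\dots\times_{L_{j-1}^+}\cT_{j-1}\times_{L_j^+}S_j^+. \]
The face $\partial^u$ is obtained by replacing $\cT_u$ with $S_u^+\times_uS_u^-$. This identifies it, smoothly and associatively, with $\cM_{i,u}\times_u\cM_{u,j}$. These fiber products and their iterates are transverse, because the equations of a surjective linear system can be solved in any order. The same argument applies to $\cW_i$. The dimensions are computed on the unbroken strata.
\end{proof}

We will also use that truncating $\gamma\in\cW_i$ to its part in $\{f\ge h\}$, for $h\le r_i$, is continuous in $(\gamma,h)$. This needs checking only in the chart \eqref{eq:chart}. There truncation fixes $u_+$ and the product $\rho\|x_-\|$, multiplies $x_-$ by a scalar in $[0,1]$, and prescribes $\rho^2-\|x_-\|^2$. These conditions determine the result continuously.

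\begin{PROP}[Genericity]\label{prop:gen}
Every pseudo-gradient can be made regular by an arbitrarily small perturbation supported outside the $\Omega_i$.
\end{PROP}

\begin{proof}
Suppose that $X$ is regular on $[p,g]$ and on $[g+1,q]$. We make it regular on $[p,q]$ by a perturbation in the gap $\{r_{g+1}+9\epsilon_{g+1}<f<r_g-9\epsilon_g\}$. Doing this for $g=0,1,-1,2,-2,\dots$, so that the interval grows by one index each time, perturbs each gap once and proves the proposition.

Let $\Gamma\subset L_g^-$ be the set of points reached by possibly broken flow lines from the $\cC_i$ with $p\le i\le g$. It is compact, since the construction of $\cV_{i,g+1}$ above uses only regularity on $[i,g]$. Choose finitely many bump functions $\rho_\alpha\ge0$, supported in small charts of $L_g^-$, whose sum is positive on $\Gamma$. Let $\theta=(\theta_\alpha)$ be a tuple of constant vector fields in these charts. The flow identifies the gap with the product of $L_g^-$ and an interval. Put
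\[ X_\theta=X+|df(X)|\,\beta(f)\sum_\alpha\rho_\alpha\theta_\alpha, \]
where $\beta$ is a bump function on the interval with integral one. If the charts are small enough, the added term is bounded by a constant times $\|\theta\|$. It is tangent to the levels, so $X_\theta$ is a pseudo-gradient.

The flow map $h_\theta:L_g^-\to L_{g+1}^+$ of $X_\theta$ is the time-one map of $\sum\rho_\alpha\theta_\alpha$, followed by $h_0$. Hence $\partial_\theta h_\theta(x)$ is onto for $\theta=0$ and $x\in\Gamma$. By compactness, it is onto for all $x\in\Gamma$ and all $\theta$ in a small ball.

Consider a chain in $[p,q]$ with $i_k\le g<i_{k+1}$, and place its $k$-th matching equation in the gap. The projections of $W^\pm_i$ to $\cC_i$ are submersions on each regular level. So by our assumption, the other equations in \eqref{eq:chain} transversely cut out a product $R'\times R''$. Here $R'$ is finite-dimensional and maps into $\Gamma$, while $R''\to L_{g+1}^+$ is Fredholm. The space $\{(\theta,a,b):h_\theta(a)=b\}$, with $a\in R'$ and $b\in R''$, is therefore a separable Hilbert manifold. Its projection to $\theta$ is smooth and Fredholm. By the Sard-Smale theorem \cite{Sma}, the regular values are residual, and at these values the chain is regular.

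Lastly, the stable manifold of $\cC_j^\infty$ meets $L_{g+1}^+$ in a submanifold of infinite codimension. This is covered by countably many submanifolds of finite codimension greater than $\dim W_i^-$. Applying the same argument to these shows that, for residual $\theta$, it is missed by $h_\theta(W_i^-\cap L_g^-)$. Any small $\theta$ in all these residual sets will do.
\end{proof}

From now on $X$ is regular.

\begin{DEF}\label{def:K}
For $p\le q$, put
\[ K_{p,q}=\bigcup_{p\le i\le q}\ev(\cW_{i,q})=\bigcup_{p\le i\le q}W_i^-\cap\{f\ge\ell_q\},\qquad \partial K_{p,q}=K_{p,q}\cap\{f=\ell_q\}, \]
and let $K_{q+1,q}=\varnothing$. We give $K=\bigcup_iW_i^-$ the direct limit topology of the $K_{p,q}$.
\end{DEF}

The space $K_{p,q}$ is obtained from $K_{p+1,q}$ by attaching $\cW_{p,q}$ along $\bigcup_u\partial^u\cW_{p,q}$ by $\ev$. Indeed, the natural map is a continuous bijection from a compact space to a Hausdorff one. The exit faces build $\partial K_{p,q}$ in the same way. Hence both spaces are compact ANRs.

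\begin{PROP}[Comparison with sublevel sets]\label{prop:core}
The inclusion $M^{\le\ell_q}\cup K_{p,q}\to M^{\le\ell_{p-1}}$ is a weak equivalence. If $f$ is bounded below, so is $K\to M$.
\end{PROP}

\begin{proof}
Write $M_q=M^{\le\ell_q}$. We first recall why $M_p\cup D_p^-\to M_{p-1}$ is a weak equivalence. Let $H=\{\|x_+\|\le\frac12,\ f\ge\ell_p\}\subset\Omega_p$. Every flow line in $M_{p-1}$ enters the closed set $M_p\cup H$, and the flow for any positive time carries this set into its interior. So the entrance time is continuous, and $M_{p-1}$ deformation retracts onto $M_p\cup H$. Rescaling $x_-$ by $\sqrt{1+\|x_+\|^2}$ shows that $H$ is a product of disk bundles, attached along the sphere bundle of $T_p^-$. We may thus replace $H$ by the disk bundle of $T_p^-$. Over $\cC_p^\infty$ the spheres are contractible, so that part does not change the weak homotopy type. This proves the case $p=q$.

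Now let $p<q$, and argue by descending induction on $p$. Let $\partial$ be the whole boundary of $\cW_{p,q}$, including the exit face, and let $C=\{f\circ\ev\le\ell_p\}\subset\cW_{p,q}$. Then
\[ M_q\cup K_{p,q}=(M_q\cup K_{p+1,q})\cup_\partial\cW_{p,q},\qquad M_p\cup D_p^-=M_p\cup_C\cW_{p,q}. \]
By the gluing lemma, it suffices to show that $\partial\to C$ is a weak equivalence.

The time at which a point of $S_p^-$ reaches the level $\ell_q$ is a continuous function to $(0,\infty]$. So the flow identifies $C\setminus\partial$ with $S_p^-\times[0,1)$. The sets $S_p^-\times(1-\delta,1)$ are cofinal among complements of compact subsets of $C\setminus\partial$, and so are the collars of $\partial$ with $\partial$ removed. We can therefore find inclusions
\[ N'\subset S_p^-\times(1-\delta,1)\subset N\subset C\setminus\partial, \]
where $N'\subset N$ are such collars and both twofold composites are homotopy equivalences. Then all three inclusions are homotopy equivalences. Hence so is $\partial\to C$.

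For the last claim, take $\ell_q<\inf f$ and let $p\to-\infty$.
\end{proof}

\section{Classifying the stable normal framings}\label{sec:fr}

Let $d_u$ be the largest dimension of a component of $\cW_u$, or $0$ if $\cC_u$ is empty. Since $\mu\ge0$, we have $\dim\cM_{u,j}<d_u$ for all $j$. We call the sizes \textbf{$k$-large} if
\[ \dim A_u\ge2d_u+2,\qquad n_u\ge d_u+k\qquad\text{for all }u. \]
Such sizes exist: choose the $n_u$, then the $A_u$, and solve \eqref{eq:sizes} for $\dim V_u$. By {\sc Rmk.\,\ref{rmk:stab}}, any framing can be stabilized to $k$-large sizes. We assume from now on that the sizes are at least $0$-large.

\begin{LEM}\label{lem:emb}
The category $\FMB$ has a coherent embedding. Given one, there are embeddings $(s,w_{i,q}):\cW_{i,q}\to\cC_i\times\E_{i,q+1}$, neat with respect to the faces $\partial^u$ for $i<u\le q$, such that
\[ w_{i,q}(m,\gamma)=(\iota_{i,u}(m),0,w_{u,q}(\gamma))\ \text{ on }\partial^u,\qquad w_{i,q}=(w_{i,q-1},1,0)\ \text{ on }\cW_{i,q-1}. \]
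\end{LEM}

\begin{proof}
We construct $w_{i,q}$ by induction on $q-i$. The two conditions prescribe it consistently on $C=\cW_{i,q-1}\cup\bigcup_u\partial^u$, which is empty for $q=i$. Extend the $A$-coordinates by {\sc Lem.\,\ref{lem:ext}}. For the half-line coordinate $u$, write the prescribed values as $e^g$ times a fixed defining function of $\partial^u$, and extend $g$.

On $\partial^u$, the image of $(m,\gamma)$ determines $m$, hence $s(\gamma)=t(m)$, hence $\gamma$. The same is true for tangent vectors. So our map is injective on $C$ and immersive along $C$, and it is an embedding near $C$. Since $\dim A_i>2d_i$, a generic perturbation of the $A_i$-coordinate away from $C$ makes it an embedding everywhere. The $\iota_{i,j}$ are constructed in the same way.
\end{proof}

The same induction with a parameter shows that any two choices are isotopic, so we fix them once and for all. Let $\nu_{i,q}$ be the normal bundle of $\cW_{i,q}$, and put $B_u=\R\oplus A_u$. Formula \eqref{eq:split} and the lemma give compatible identifications
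\[ \nu_{i,q}|_{\partial^j}=N_{i,j}\oplus\nu_{j,q},\qquad \nu_{i,q+1}|_{\cW_{i,q}}=\nu_{i,q}\oplus B_{q+1}. \]

\begin{DEF}[cf.\ {\cite[Def.\,4.7]{Bon}}]\label{def:assoc}
Given a framing, let $E_{p,q}\to K_{p,q}$ be obtained by gluing the bundles $V_{p,i}\oplus\xi_i\oplus\nu_{i,q}$ over $\cW_{i,q}$, for $p\le i\le q$, along the isomorphisms
\[ \Phi_{i,j}=\id\oplus\phi_{i,j}\oplus\id:\ V_{p,i}\oplus\xi_i\oplus N_{i,j}\oplus\nu_{j,q}\longrightarrow V_{p,j}\oplus\xi_j\oplus\nu_{j,q} \]
over $\partial^j\cW_{i,q}$. These satisfy the cocycle condition, by {\sc Def.\,\ref{def:fr}}. The result is locally trivial, because local frames extend over each attached $\cW_{i,q}$ by the Tietze theorem. By \eqref{eq:sizes}, its rank is
\[ e_{p,q}=\dim V_{p,q}+n_q+\dim A_q, \]
and we have commuting identifications
\begin{equation}\label{eq:E}
E_{p-1,q}|_{K_{p,q}}=V_{p-1}\oplus E_{p,q},\qquad E_{p,q+1}|_{K_{p,q}}=E_{p,q}\oplus B_{q+1}.
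\end{equation}
\end{DEF}

We assemble these bundles as follows. Let $\mathbb U=\bigoplus_{u<0}V_u\oplus\R^{e_{0,0}}\oplus\bigoplus_{u>0}B_u$. Let $G$ be the direct limit of the general linear groups of its finite partial sums, so that $BG\simeq BO$. A \emph{stable bundle} is a bundle with fiber $\mathbb U$ and structure group $G$. A vector bundle $\zeta$ of rank $e_{p,q}$ determines the stable bundle
\[ \zeta^{\rm st}=\bigoplus_{u<p}V_u\oplus\zeta\oplus\bigoplus_{u>q}B_u. \]
By \eqref{eq:E}, the $E_{p,q}^{\rm st}$ form a stable bundle on $K$, the \textbf{associated bundle} of the framing.

Similarly, the $(\xi_i\oplus\nu_{i,q})^{\rm st}$ form a stable bundle $\mathbf N_i$ on $\cW_i$. An isomorphism from the associated bundle to a stable bundle $E$ is the same as a family of isomorphisms
\begin{equation}\label{eq:psi}
\psi_i:\mathbf N_i\to\ev^*E,\qquad \psi_i=\psi_j\circ\Phi_{i,j}\ \text{ on }\partial^j\cW_i.
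\end{equation}
All of this applies to continuous families of framings. The main step of the classification is the following.

\begin{PROP}[Lifting]\label{prop:lift}
Suppose that the sizes are $k$-large. Let $\Delta$ be a simplex of dimension $m\le k$, and $E$ a stable bundle on $\Delta\times K$. Then any family of framings over $\partial\Delta$, together with isomorphisms \eqref{eq:psi} to $E|_{\partial\Delta\times K}$, extends over $\Delta$.
\end{PROP}

\begin{proof}
Every space below is to be multiplied by $\Delta$, and every construction is relative to $\partial\Delta$. We use two facts.
\begin{itemize}
\item[\sc a.] If an inclusion of finite complexes is a homotopy equivalence, then sections of a fiber bundle extend across it. So do homotopies between two given sections.
\item[\sc b.] The space $G/GL_r$ is $(r-1)$-connected.
\end{itemize}
By induction on $j-i\ge0$, we construct $\psi_i$ on $\cW_{i,j}$, together with $\xi_i$ if $j=i$ and $\phi_{i,j}$ if $j>i$.

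\emph{The case $j=i$.} Choosing $\xi_i$ and $\psi_i$ over $\cC_i$ amounts to reducing the stable difference $E-\nu_{i,i}$ to rank $r=n_i+\mu(i)$. This is possible by {\sc b}, since $m+\dim\cC_i\le r$. By {\sc a}, $\psi_i$ then extends over $\cW_{i,i}=D_i^-$.

\emph{The case $j>i$.} The previous steps and \eqref{eq:psi} prescribe $\psi_i$ on
\[ C=\cW_{i,j-1}\cup\bigcup_{i<u<j}\partial^u\cW_{i,j}. \]
The prescriptions agree on overlaps, by induction and the cocycle condition. Truncating flow lines at a height which rises from $\ell_j$ to $\ell_{j-1}$ is a deformation retraction of $\cW_{i,j}$ onto $\cW_{i,j-1}$. It preserves $C$, because $r_u>\ell_{j-1}$ for $u<j$. Thus $C\subset\cW_{i,j}$ is a homotopy equivalence, and {\sc a} gives an extension $\psi'$.

We now correct $\psi'$ on the remaining face
\[ D=\partial^j\cW_{i,j}=\cM_{i,j}\times_jD_j^-. \]
This is a disk bundle over $\cM_{i,j}$, and $D\cap C$ is its restriction to $\partial\cM_{i,j}$. On $D$, consider the stable isomorphism $\chi=\psi_j^{-1}\psi':\mathbf N_i\to\mathbf N_j$. Over $\partial^u\cM_{i,j}$, it equals
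\[ \psi_j^{-1}\psi_u\Phi_{i,u}=\Phi_{u,j}\Phi_{i,u}. \]
So on $D\cap C$ it has the form $\id\oplus\phi\oplus\id$, where $\phi$ is the boundary value which {\sc Def.\,\ref{def:fr}} requires of $\phi_{i,j}$.

The isomorphisms of this form make up a subbundle, with fiber $GL_r$, of the bundle of all stable isomorphisms. Here $r=\rk(\xi_i\oplus N_{i,j})\ge n_i$, and
\[ m+\dim\cM_{i,j}\le k+d_i-1\le r-1. \]
By {\sc b}, the restriction of $\chi$ to the zero section $\cM_{i,j}$ can be deformed into this subbundle, relative to $\partial\cM_{i,j}$. The end of the deformation defines $\phi_{i,j}$, with the required boundary values.

The union of the zero section with $D\cap C$ is a deformation retract of $D$. By {\sc a}, $\chi$ is therefore homotopic to $\Phi_{i,j}$ on all of $D$, relative to $D\cap C$. The homotopy extension property now lets us deform $\psi'$, relative to $C$, to an isomorphism $\psi_i$ which equals $\psi_j\Phi_{i,j}$ on $D$. This completes the step.

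Each step uses finitely many earlier ones and changes none of them. So the induction produces all the data.
\end{proof}

\begin{DEF}
Fix $0$-large sizes and a coherent embedding. Let $\Fr_k$ be the space of framings with the $n_u$ replaced by $n_u+k$. Precisely, it is the Kan complex whose simplices are continuous families of framings, with the $\xi_i$ taken to be subbundles of the trivial bundle $\R^\infty$. The \textbf{space of stable normal framings} is $\Fr(\FMB)=\hocolim_k\Fr_k$, where the maps add a trivial line to every $\xi_i$.
\end{DEF}

\begin{THM}[Classification]\label{thm:fr}
The associated bundle defines a $k$-connected map $\Fr_k\to\Map(K,BO)$, and hence a weak equivalence $\Fr(\FMB)\simeq\Map(K,BO)$.
\end{THM}

\begin{proof}
Let $\widetilde\Fr_k$ be the simplicial set of triples consisting of a family of framings over a simplex $\Delta$, a map $\Delta\times K\to BG$, and an isomorphism from the associated bundle to the pullback of the universal bundle. There are forgetful maps
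\[ \Fr_k\longleftarrow\widetilde\Fr_k\longrightarrow\Map(K,BG). \]
The last two entries of a triple amount to an equivariant map from the associated principal bundle to $EG$. Since $EG$ is contractible, such a map extends from $\partial\Delta\times K$ to $\Delta\times K$, one $K_{-q,q}$ at a time. So the left map is a trivial fibration.

By {\sc Prop.\,\ref{prop:lift}}, the right map has the lifting property for $\partial\Delta^m\subset\Delta^m$ whenever $m\le k$. (There is no obstruction to extending the embeddings $\xi_i\subset\R^\infty$.) So it is $k$-connected. Passing from $k$ to $k+1$ adds a trivial line to the associated bundle, which is an equivalence on $BG$. The second claim follows.
\end{proof}

Together with {\sc Prop.\,\ref{prop:core}}, this gives:

\begin{COR}
If $f$ is bounded below, then $\pi_0\Fr(\FMB)=[M,BO]$, and $\pi_m\Fr(\FMB)=KO^{-m}(M)$ for $m\ge1$ at every basepoint. Each class in $[M,BO]$ is realized by a framing in the strict sense of {\sc Def.\,\ref{def:fr}}.
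\end{COR}

No finiteness is required of the class: it may be phantom, or fail to be a difference of finite-rank bundles. For closed $M$, a framing is called $E$-twisted in \cite[Def.\,4.6]{Bon} if it extends over the $\cW_i$ with target bundle $E$. Such an extension gives isomorphisms \eqref{eq:psi}. Hence $E$-twisted framings are unique up to stabilization and homotopy.

\section{The CJS construction, and completed Thom spectra}\label{sec:cjs}

Fix a smooth framing of $\FMB$. We regard $\cM_{i,j}$ as a submanifold of $\xi_i\times\E_{i,j}$ through the zero section of $\xi_i$.

\begin{DEF}\label{def:pt}
A \textbf{Pontrjagin-Thom system} is a family of based maps $P_{i,j}:(\xi_i\times\E_{i,j})^+\to(V_{i,j}\times\xi_j)^+$ such that:
\begin{itemize}
\item[\sc i.] the preimage of the zero section $\cC_j$ is $\cM_{i,j}$, and $P_{i,j}=t$ there;
\item[\sc ii.] $P_{i,j}$ is smooth near $\cM_{i,j}$, and its derivative along $\cM_{i,j}$ is $(v,a)\mapsto(\phi_{i,j}(v,[a]),\tau_{i,j}a)$, for $v\in\xi_i$ and $a\in T\cC_i\oplus T\E_{i,j}$;
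\item[\sc iii.] $P_{i,j}=(\id\wedge P_{u,j})\circ(P_{i,u}\wedge\id)$ on $\partial^u$.
\end{itemize}
\end{DEF}

The maps obtained from coherent tubular neighborhoods in \cite[Def.\,5.1]{Bon} are of this kind. Our results hold for any such system.

\begin{LEM}
Pontrjagin-Thom systems exist.
\end{LEM}

\begin{proof}
Induct on $j-i$. Condition {\sc iii} defines $P_{i,j}$ consistently on the faces, where it satisfies {\sc i} and {\sc ii} by the chain rule and \eqref{eq:split}. Embed $V_{i,j}\times\xi_j$ in a Euclidean space, apply {\sc Lem.\,\ref{lem:ext}}, and retract. This gives a smooth extension near $\cM_{i,j}$ with the prescribed $1$-jet. Its normal derivative is invertible, so {\sc i} holds on a small compact neighborhood of $\cM_{i,j}$. It remains to extend over the complement of $\cM_{i,j}$, with values in $(V_{i,j}\times\xi_j)^+\setminus\cC_j$. That space is an open cone on a closed manifold, hence a contractible ANR.
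\end{proof}

\begin{DEF}\label{def:cjs}
Put $Z_{i,q}=\xi_i\times\E_{i,q+1}$, and
\[ Y_{p,q}=\Big(\bigvee_{p\le i\le q}V_{p,i}^+\wedge Z_{i,q}^+\Big)\Big/\sim, \]
where the face $\partial^j$ of the $i$-th summand is mapped to the $j$-th summand by $\id\wedge P_{i,j}\wedge\id$. Then $\Sigma^{-e_{p,q}}Y_{p,q}$ is the stable CJS construction of \cite[Def.\,5.4]{Bon} for the objects in $[p,q]$; we have only smashed with $A_q^+$ and desuspended accordingly. There are commuting maps
\[ V_{p-1}^+\wedge Y_{p,q}\longrightarrow Y_{p-1,q},\qquad \pi:Y_{p,q+1}\longrightarrow Y_{p,q}\wedge B_{q+1}^+. \]
The first is the inclusion. The second collapses the summand $q+1$ and the faces $\partial^{q+1}$, and identifies $\R_{>0}$ with $\R$ by the logarithm. The \textbf{Cohen-Jones-Segal construction} is
\[ \CJS(\FMB)=\holim_{q\to\infty}\CJS_q,\qquad \CJS_q=\hocolim_{p\to-\infty}\Sigma^{-e_{p,q}}Y_{p,q}. \]
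\end{DEF}

The stabilizations of {\sc Rmk.\,\ref{rmk:stab}} suspend each $Y_{p,q}$ and raise $e_{p,q}$ by the same amount. So our assumption that the sizes are large is harmless. If $f$ is bounded below, the tower $\CJS_q$ is eventually constant.

Let $E$ be the associated bundle. Let $\Th_{p,q}$ be the one-point compactification of the total space of $E_{p,q}$ over $K_{p,q}\setminus\partial K_{p,q}$, so that
\[ \Sigma^{-e_{p,q}}\Th_{p,q}=(K_{p,q},\partial K_{p,q})^E. \]
By \eqref{eq:E}, these spaces also have inclusions $V_{p-1}^+\wedge\Th_{p,q}\to\Th_{p-1,q}$, and projections $\pi:\Th_{p,q+1}\to\Th_{p,q}\wedge B_{q+1}^+$ onto the part over $\{f>\ell_q\}$.

\begin{PROP}[Finite intervals]\label{prop:window}
There are stable equivalences $Y_{p,q}\to\Th_{p,q}$ which commute strictly with the inclusions. They commute with the projections up to homotopies compatible with the inclusions.
\end{PROP}

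\begin{proof}
\emph{Construction.} Let $\cW_{i,q}^\circ$ be $\cW_{i,q}$ without its exit face. It is a neat, locally closed submanifold of $Z_{i,q}$. Its normal bundle is $\xi_i\oplus\nu_{i,q}=\ev^*E_{i,q}$, and $\ev:\cW_{i,q}^\circ\to K_{i,q}\setminus\partial K_{i,q}$ is proper. For fixed $q$, and by descending induction on $i\le q$, we construct collapses
\[ Q_{i,q}:Z_{i,q}^+\longrightarrow\Th_{i,q} \]
for this bundle map, in the sense of {\sc Def.\,\ref{def:collapse}}, such that
\begin{equation}\label{eq:Q}
Q_{i,q}=(\id\wedge Q_{j,q})\circ(P_{i,j}\wedge\id)\quad\text{on }\partial^j,\qquad i<j\le q.
\end{equation}
The right side takes values in $V_{i,j}^+\wedge\Th_{j,q}\subset\Th_{i,q}$.

By {\sc Def.\,\ref{def:pt}-i}, the preimage of $0\times\cW_{j,q}^\circ$ under $P_{i,j}\wedge\id$ is $\partial^j\cW_{i,q}^\circ$. By {\sc Def.\,\ref{def:pt}-ii} and \eqref{eq:split}, the induced map of normal bundles is $\Phi_{i,j}$, which is the gluing map of $E_{i,q}$. So the right side of \eqref{eq:Q} is a collapse on $\partial^j$ for the correct bundle map. It sends the exit face to the basepoint. These collapses agree on the corners by {\sc Def.\,\ref{def:pt}-iii}, so {\sc Lem.\,\ref{lem:collapse}} extends them.

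By \eqref{eq:Q}, the $Q_{i,q}$ define maps $Y_{p,q}\to\Th_{p,q}$ which commute with the inclusions.

\emph{They are stable equivalences.} The inclusions are cofibrations. By induction on $q-p$, it suffices to treat the induced map
\[ Y_{p,q}/(V_p^+\wedge Y_{p+1,q})\longrightarrow\Th_{p,q}/(V_p^+\wedge\Th_{p+1,q}), \]
where the denominators are points if $p=q$. Let $Z$ be the interior of $Z_{p,q}$, and let $W=W_p^-\cap\{f>\ell_q\}$ be the interior of $\cW_{p,q}$. The displayed map is an $\id$-collapse $Z^+\to N_W^+$. By {\sc Lem.\,\ref{lem:collapse}}, it is homotopic to the Pontrjagin-Thom map $Z^+\to U^+$ of a tubular neighborhood $U$ of $W$.

The backward flow shows that $\cC_p\subset W$ is a homotopy equivalence. Also, $Z\to\cC_p$ is a bundle with contractible fibers, and $\cC_p\subset W\subset Z$ is a section of it. Hence the open inclusion $U\subset Z$ is a homotopy equivalence. By Poincar\'e duality with orientation coefficients, $H_c^*(U;\Z)\to H_c^*(Z;\Z)$ is an isomorphism. Thus $Z^+\to U^+$ is an integral cohomology isomorphism of compact ANRs, and therefore a stable equivalence.

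\emph{Compatibility with projections.} For $i\le q$, consider the two maps
\[ \pi\circ Q_{i,q+1},\qquad (Q_{i,q}\wedge\id)\circ\pi\qquad:\quad Z_{i,q+1}^+\longrightarrow\Th_{i,q}\wedge B_{q+1}^+. \]
By {\sc Lem.\,\ref{lem:emb}}, both are collapses for the same submanifold $\cW_{i,q}^\circ\subset Z_{i,q+1}$ and the same bundle map. Both are constant on $\partial^{q+1}$. Both families satisfy the relation \eqref{eq:Q} on $\partial^j$ for $j\le q$.

By descending induction on $i$, {\sc Lem.\,\ref{lem:collapse}} gives homotopies between them which are collapses on $Z_{i,q+1}\times[0,1]$, are constant on $\partial^{q+1}$, and satisfy the same relation. On the summand $q+1$, both composites are constant. So the homotopies descend to $Y_{p,q+1}$, for all $p$ at once.
\end{proof}

\begin{THM}[Main result]\label{thm:main}
For any framing of $\FMB$, with associated bundle $E$, there are equivalences
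\[ \CJS_q\simeq(K,K\cap M^{\le\ell_q})^E, \]
compatible up to homotopy as $q$ varies. Hence $\CJS(\FMB)\simeq\holim_q(K,K\cap M^{\le\ell_q})^E$. If $E$ is the restriction of a stable bundle on $M$, then
\[ \CJS(\FMB)\simeq\holim_{a\to-\infty}(M,M^{\le a})^E\simeq\operatorname{cofib}\Big(\holim_{a\to-\infty}(M^{\le a})^E\longrightarrow M^E\Big). \]
If $f$ is bounded below, then $E$ always extends, and $\CJS(\FMB)\simeq M^E$.
\end{THM}

\begin{proof}
Let $p\to-\infty$ in {\sc Prop.\,\ref{prop:window}}. The inclusions $\partial K_{p,q}\subset K_{p,q}$ are cofibrations, so excision gives
\[ \hocolim_p\,(K_{p,q},\partial K_{p,q})^E\simeq(K,K\cap M^{\le\ell_q})^E. \]
Under this equivalence, the projections $\pi$ become the natural maps of pairs. A homotopy-commutative ladder of equivalences between two towers induces an equivalence of their homotopy limits. This proves the first two claims.

Suppose that $E$ is defined on $M$. By excision and {\sc Prop.\,\ref{prop:core}},
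\[ (K_{p,q},\partial K_{p,q})^E\longrightarrow(M^{\le\ell_{p-1}},M^{\le\ell_q})^E \]
is an equivalence. Letting $p\to-\infty$, we see that the inclusion $K\to M$ induces a levelwise equivalence from our tower to the tower $(M,M^{\le\ell_q})^E$. The cofiber formula holds because homotopy limits of spectra preserve cofiber sequences. Finally, if $f$ is bounded below, then $K\simeq M$, and $M^{\le\ell_q}$ is empty for large $q$.
\end{proof}

\begin{EXP}[Free loop spaces]
For a closed Riemannian manifold $N$, the space $\Lambda N=H^1(S^1,N)$ is a complete Hilbert manifold, and the energy is a smooth non-negative function satisfying the Palais-Smale condition \cite{Kli}. Suppose that it is Morse-Bott, as it is for bumpy metrics and for round spheres. Then the constant loops and closed geodesics form a flow category whose space of framings is $\Map(\Lambda N,BO)$. The framing labelled by $E$ yields $(\Lambda N)^E$.
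\end{EXP}

\begin{EXP}[Framings not coming from $M$]\label{ex:exotic}
On $\R^3$, let $f=(x^2+y^2-1)z$. Then
\[ \|\nabla f\|^2=4z^2(x^2+y^2)+(x^2+y^2-1)^2, \]
so $f$ satisfies the Palais-Smale condition. Its critical set is a non-degenerate circle of index one, with $T^-$ trivial. Thus $K\simeq S^1$, and there are two homotopy classes of framings. The trivial class gives $\Sigma^\infty(S^1\vee S^2)$. The M\"obius class gives $\Sigma^\infty\R P^2$, which arises from no bundle on $\R^3$. So the assertion of \cite{Bon} that every framing is twisted by a bundle on $M$ does not extend to functions unbounded below.
\end{EXP}

\begin{EXP}[The completion is needed]\label{ex:compl}
Let $M=\Z$, and let $f$ be the inclusion into $\R$. Then
\[ \CJS(\FMB)\simeq\bigvee_{m\ge0}\mathbb S\ \vee\ \prod_{m<0}\mathbb S. \]
Its $\pi_0$ is uncountable, whereas $\pi_0\Sigma^\infty_+M$ is countable.
\end{EXP}

\end{document}
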